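\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\sn}{\mathbb S^{n-1}}
\newcommand{\Ko}{\mathcal K_0^n}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\sln}{\operatorname{SL}(n)}
\newcommand{\gln}{\operatorname{GL}(n)}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}

\title{\sc A Characterization of $L_p$ Affine Surface Areas\\ for Negative $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lower semicontinuous, $\sln$ invariant valuations are considered that are
homogeneous of degree $q$, $|q|>n$, and finite on smooth convex bodies of
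positive curvature. They are shown to be all multiples of $L_p$ affine surface
area if and only if $(n-3)|q|<n(n-1)$. For the remaining degrees, they agree
with such a multiple wherever it is finite, and counterexamples to two
conjectures of Ludwig are constructed.
\end{abstract}

Affine surface areas are singled out among all functionals on convex bodies by
three properties: invariance, semicontinuity, and the valuation property. For
Blaschke's equi-affine surface area, this was proved by Ludwig and Reitzner
\cite{LR99}. They later obtained such a characterization \cite{LR10} for the
$L_p$~affine surface areas with $p>0$ of Lutwak \cite{Lutwak} and Hug
\cite{Hug}. For negative $p$, geometric interpretations and affine isoperimetric
inequalities are known \cite{SW,WY,Ludwig}, and Ludwig \cite{Ludwig} proved that
the three properties hold. The subject of this paper is the converse.

Let $n\ge2$, and let $\Ko$ be the space of convex bodies in $\R^n$ with the
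origin as an interior point, equipped with the Hausdorff metric. A functional
$\Psi:\Ko\to(-\infty,\infty]$ is a \emph{valuation} if
$$\Psi(K)+\Psi(L)=\Psi(K\cup L)+\Psi(K\cap L)$$
whenever $K,L,K\cup L\in\Ko$. It is \emph{homogeneous of degree $q$} if
$\Psi(tK)=t^q\Psi(K)$ for $t>0$. Write $\nu$ for the outer unit normal of $K$,
$\kappa$ for the generalized Gaussian curvature, $\mu_K$ for the measure on
$\bd K$ with density $x\cdot\nu$, and put $\kappa_0=\kappa/(x\cdot\nu)^{n+1}$.
As in \cite{Ludwig}, set
$$\Omega_p(K)=\int_{\bd K}\kappa_0^{\frac p{n+p}}\,d\mu_K\quad(p>-n),\qquad
\Omega_p(K)=\Omega_{n^2/p}(K^*)\quad(p<-n),$$
where $K^*$ is the polar body. The degree of $\Omega_p$ is $q=n(n-p)/(n+p)$, so
that the negative $p\ne-n$ correspond to $|q|>n$. Throughout, $p$ and $q$ are
related in this way, and $0\cdot\infty=0$.

\begin{theorem}[\cite{Ludwig}]\label{known}
For $|q|>n$, the functional $\Omega_p:\Ko\to(0,\infty]$ is a lower
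semicontinuous, $\sln$ invariant valuation. It is infinite on polytopes.
\end{theorem}

For valuations with finite values there is a complete classification. It
combines \cite{LR10} with the work of Haberl and Parapatits \cite{HP}. Put
$\Omega_\phi(K)=\int_{\bd K}\phi(\kappa_0)\,d\mu_K$, and write $|K|$ for volume.

\begin{theorem}[\cite{HP,LR10}]\label{HP}
Every upper semicontinuous, $\sln$ invariant valuation $\Ko\to\R$ has the form
$c_0+c_1|K|+c_2|K^*|+\Omega_\phi(K)$, where $c_0,c_1,c_2\in\R$ and
$\phi:[0,\infty)\to[0,\infty)$ is concave with
$\phi(0)=\lim_{t\to0}\phi(t)=\lim_{t\to\infty}\phi(t)/t=0$.
\end{theorem}

\noindent
See \cite{survey} for a survey and \cite{Baeta} for a recent analogue on convex
functions. The proofs of these results start from the values on polytopes, so
they do not apply to $\Omega_p$ for $p<0$. We are not aware of an earlier
classification that includes these functionals.

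Ludwig \cite[Conjecture 2]{Ludwig} conjectured that every lower semicontinuous,
$\sln$ invariant valuation $\Ko\to(-\infty,\infty]$ of degree $|q|>n$ is a
non-negative multiple of $\Omega_p$. Some finiteness has to be required, if only
to exclude the constant $\infty$. We require it on bodies of class $C^2_+$, that
is, with $C^2$ boundary and positive curvature. Our main result turns
Theorem~\ref{known} into a characterization.

\begin{theorem}\label{main}
Let $|q|>n$ and $(n-3)|q|<n(n-1)$. A functional $\Psi:\Ko\to(-\infty,\infty]$ is
a lower semicontinuous, $\sln$ invariant valuation that is homogeneous of degree
$q$ and finite on bodies of class $C^2_+$ if and only if there is $c\ge0$ such
that
$$\Psi(K)=c\,\Omega_p(K)$$
for every $K\in\Ko$.
\end{theorem}

\noindent
For $n=2$ and $n=3$, all negative $p\ne-n$ are covered. For $n\ge4$, the range
is $-n/(n-2)<p<0$ or $p<-n(n-2)$. Without any restriction on the degree, we have
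the following result.

\begin{theorem}\label{finite}
Let $|q|>n$. If $\Psi:\Ko\to(-\infty,\infty]$ is a lower semicontinuous, $\sln$
invariant valuation that is homogeneous of degree $q$ and finite on bodies of
class $C^2_+$, then there is $c\ge0$ such that $\Psi(K)=c\,\Omega_p(K)$ for every
$K\in\Ko$ with $c\,\Omega_p(K)<\infty$.
\end{theorem}

\noindent
Thus, for every negative $p\neq-n$, the functional $\Omega_p$ is the largest such
valuation with its value on the unit ball. The next theorem shows that the range
in Theorem~\ref{main} cannot be enlarged.

\begin{theorem}\label{counter}
Let $(n-3)|q|\ge n(n-1)$. There is a polytope $P\in\Ko$ such that
$$\Psi(K)=\begin{cases}0&\text{if $K=AP$ for some $A\in\gln$,}\\
\Omega_p(K)&\text{otherwise}\end{cases}$$
is a lower semicontinuous, $\sln$ invariant valuation that is homogeneous of
degree $q$ and finite on bodies of class $C^2_+$.
\end{theorem}

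Conjecture 1 of \cite{Ludwig} proposes a list of all lower semicontinuous, $\sln$
invariant valuations, homogeneous or not. Each functional on that list is either
finite on all polytopes or infinite on all polytopes, even if some of its terms
are omitted. Hence we obtain

\begin{corollary}
For $n\ge4$, both conjectures of \cite{Ludwig} fail, even for valuations that are
finite on all bodies of class $C^2_+$.
\end{corollary}

The threshold has a geometric meaning. For $q>n$, it decides whether a body with
finite $\Omega_p$ can have an $(n-2)$-dimensional flat piece in its boundary.
Below the threshold, every body can be glued along a hyperplane section to one
with finite $\Omega_p$. At and above it, a generic neighborly polytope cannot be
glued to any such body.

Several ideas in the proofs come from earlier work. Exploiting semicontinuity by
packing copies of a small piece into a sphere goes back to Ludwig and Reitzner
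\cite{LR99,LR10}. Valuations on polytopes were extended to intersections with
cones, by a different construction, in \cite{Ludwig02}. The pointwise comparison
of densities is in the spirit of the blow-up method of Fonseca and M\"uller
\cite{FM}. Lemmas~\ref{lens} and~\ref{flat} are related to Pogorelov's examples
and to the estimates for flat pieces of solutions of the Monge--Amp\`ere equation
in \cite{Caffarelli}.

\section{Tools}\label{tools}

For background on convex bodies, see \cite{Schneider}. Polarity is a
homeomorphism of $\Ko$ that preserves the class $C^2_+$ and interchanges unions
and intersections. The map $K\mapsto\Psi(K^*)$ therefore replaces $q$ by $-q$ and
$p$ by $n^2/p$, and it suffices to prove all theorems for $q>n$. We set
$$d=n-1,\qquad \alpha=-\frac p{n+p}>0,\qquad \beta=\frac qn=1+2\alpha>1,\qquad
\Omega=\Omega_p .$$
The condition in Theorem~\ref{main} becomes $\alpha(d-2)<1$. Up to the end of
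Section~\ref{below}, $\Psi$ satisfies the hypotheses of Theorem~\ref{finite}. Thus
$$\Psi(AK)=(\det A)^\beta\,\Psi(K)\qquad\text{for }\det A>0 ,$$
and $\Psi$ is bounded below on each of the compact sets
$\{K: R^{-1}B\subset K\subset RB\}$, where $B$ is the unit ball. The letter $C$
denotes positive constants that may change from line to line. Ellipsoids are
centered at the origin.

We identify subsets of $\sn$ with the cones they generate, and write $\sigma$ for
spherical Lebesgue measure. Let $\mu_K(U)$ and $\Omega(K,U)$ be the contributions
of $\bd K\cap U$ to $\mu_K$ and $\Omega(K)$. Let $g_K$ be the gauge function of
$K$ and $u_K=g_K^2/2$. Hessians are taken in the sense of Aleksandrov. Since
$\kappa_0=\det D^2u_K$ almost everywhere,
\begin{equation}\label{sph}
\Omega(K,U)=\int_U(2u_K)^{-n/2}(\det D^2u_K)^{-\alpha}\,d\sigma .
\end{equation}
In the chart $y\mapsto(y,1)$, $y\in\R^d$, put $f(y)=g_K(y,1)$. Then
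$\kappa_0=f^{n+1}\det D^2f$, and
\begin{equation}\label{chart}
d\mu_K=f^{-n}\,dy,\qquad
d\Omega(K,\cdot)=f^{-n-\alpha(n+1)}(\det D^2f)^{-\alpha}\,dy .
\end{equation}
So adding a non-negative sublinear function to $g_K$ does not increase
$\Omega(K,\cdot)$. Two convex functions have the same Hessian almost everywhere
on the set where they agree. Hence
\begin{equation}\label{inter}
\Omega(K\cap L,U)=\Omega(K,U\cap\{g_K\ge g_L\})+\Omega(L,U\cap\{g_K<g_L\}).
\end{equation}
In particular, $\cD=\{K\in\Ko:\Omega(K)<\infty\}$ is closed under finite
intersections.

We write $\Psi(u_K)$ for $\Psi(K)$, so that
$\Psi(u\circ A)=(\det A)^{-\beta}\Psi(u)$. Suppose that $u$, $u+\varphi$ and
$u+\psi$ represent bodies, that $\varphi,\psi\ge0$, and that $\varphi\psi=0$.
Then the valuation property reads
\begin{equation}\label{val}
\Psi(u+\varphi)+\Psi(u+\psi)=\Psi(u)+\Psi(u+\varphi+\psi).
\end{equation}

Let $X$ be the Banach space of positively $2$-homogeneous functions on $\R^n$
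with Lipschitz gradient. Its norm $\|u\|$ is the essential supremum of the
operator norm of $D^2u$. Let $Y$ be the closed subspace of functions that are
$C^2$ away from the origin. The bodies of class $C^2_+$ correspond to the open
convex set $Y_+\subset Y$ of functions with positive definite Hessian. Put
$e(x)=|x|^2/2$ and $\cN(\eps)=\{u\in X:\|u-e\|<\eps\}$. Supports are taken in
$\sn$, and cut-off functions are smooth and $0$-homogeneous.

Given a spherical cap with center $x_0$ and radius $\rho\le1$, and
$0<\delta\le1/2$, there is a cut-off function $\chi$, supported in the cap and
equal to $1$ on the concentric cap of radius $(1-\delta)\rho$, such that
\begin{equation}\label{cut}
\|\chi\varphi\|\le C\delta^{-2}\operatorname*{ess\,sup}_{\text{cap}}|D^2\varphi|
\qquad\text{for $\varphi\in X$ with $\nabla\varphi(x_0)=0$.}
\end{equation}
This follows from Taylor's formula, as $\varphi(x_0)=0$ by homogeneity. If
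$\varphi\in Y$ and $D^2\varphi(x_0)=0$, then $\nabla\varphi(x_0)=0$, and
$\|\chi\varphi\|\to0$ as $\rho\to0$.

For $w\in\cN(\eps)$ and $x_0\in\sn$, there is a quadratic form $Q\in\cN(3\eps)$
with $\nabla Q(x_0)=\nabla w(x_0)$. Indeed, take
$Q=e+(b\cdot x)(x_0\cdot x)-\frac12(b\cdot x_0)(x_0\cdot x)^2$ with
$b=\nabla w(x_0)-x_0$. For every such $Q$ and $\rho\le1/3$, the estimate
\eqref{cut} gives
\begin{equation}\label{tangent}
w'=Q+\chi(w-Q)\in\cN(C\eps),
\end{equation}
where $w'=w$ near the cap of radius $\rho$ about $x_0$, and $w'=Q$ outside the
cap of radius $3\rho$.

Finally, let $\eta_j$ be a smooth approximate identity on $\operatorname{SO}(n)$.
For $u=u_K$, the functions
\begin{equation}\label{moll}
u^j=\int u\circ\vartheta\;\eta_j(\vartheta)\,d\vartheta
\end{equation}
are convex, are smooth away from the origin, and converge to $u$ uniformly on
$\sn$. If $u\in\cN(\eps)$, then $u^j\in\cN(\eps)$.

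\section{Proof of Theorem \ref{finite} for smooth bodies}\label{smooth}

The aim is to write $\Psi$, near the ball, as the total mass of a locally
determined measure. We first show that an increment $\Psi(u+\varphi)-\Psi(u)$
depends only on $u$ near $\supp\varphi$.

\begin{lemma}\label{local}
Let $\mathcal U$ be an open convex subset of $X$ or $Y$ that consists of
functions $u_K$ with $\Psi(K)<\infty$. If $\varphi$ and $\psi$ have disjoint
supports and the four functions in \eqref{val} lie in $\mathcal U$, then
\eqref{val} holds.
\end{lemma}

\begin{proof}
Using cut-off functions, write $\varphi=\varphi_1-\varphi_2$ and
$\psi=\psi_1-\psi_2$ with $\varphi_i,\psi_j\ge0$ and $\varphi_i\psi_j=0$. The
mixed second difference of $\Psi$ with increments $\varphi,\psi$ is a signed sum
of mixed differences with increments $\varphi_i/N,\psi_j/N$. For large $N$, all
functions involved are close to the parallelogram $u+[0,1]\varphi+[0,1]\psi$ and
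so lie in $\mathcal U$. Each of these differences vanishes by \eqref{val}.
\end{proof}

\begin{lemma}\label{spread}
Let $c\in\R$ and $Z=\Psi-c\,\Omega$. If $Z$ is bounded on a non-empty open set
$\mathcal V\subset Y_+$, then $Z$ is locally bounded on $Y_+$. If $Z=0$ on
$\mathcal V$, then $Z=0$ on $Y_+$.
\end{lemma}

\begin{proof}
Let $u\in Y_+$ and $x\in\sn$. The maps with positive determinant act transitively
on pairs consisting of a ray and a positive definite form. So there are such a
map $A$ and $v\in\mathcal V\circ A$ with $D^2v(x)=D^2u(x)$. By \eqref{cut}, the
open set $\mathcal V\circ A$ contains a function $v+\chi(u-v)$ that equals $u$
near $x$. Hence there are open caps $U_1,\dots,U_N$ covering $\sn$ and
$u_i\in Y_+$ such that $u_i=u$ on $U_i$ and $Z$ is bounded (respectively, zero)
near $u_i$.

Take a subordinate partition of unity $\chi_i$, and cut-off functions
$\tilde\chi_i$ supported in $U_i$ and equal to $1$ near $\supp\chi_i$. For small
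$\varphi\in Y$, put $\varphi_i=(\chi_1+\dots+\chi_i)\varphi$. By
Lemma~\ref{local}, which also applies to $\Omega$,
$$Z(u+\varphi_i)-Z(u+\varphi_{i-1})
=Z(u_i+\tilde\chi_i\varphi_i)-Z(u_i+\tilde\chi_i\varphi_{i-1}).$$
Summing over $i$ shows that $Z$ is bounded (respectively, constant) near $u$.
Since $Y_+$ is connected, the lemma follows.
\end{proof}

The relatively closed sets $\{\Psi\le k\}$, $k\in\mathbb N$, cover $Y_+$. By
Baire's theorem and Lemma~\ref{spread}, $\Psi$ is bounded on $Y\cap\cN(\eps_0)$
for some $\eps_0\in(0,1/10)$. By \eqref{moll} and lower semicontinuity,
\begin{equation}\label{bounded}
\Psi\text{ is bounded on }\cN(\eps_0).
\end{equation}
Below, each of $\eps_1,\eps_2,\eps_3$ is a sufficiently small multiple of its
predecessor.

\begin{lemma}\label{support}
For $u,v\in\cN(\eps_1)$, we have $|\Psi(u)-\Psi(v)|\le C\,\sigma(\supp(u-v))$.
\end{lemma}

\begin{proof}
First, let $\|\varphi\|<\eps_0$ and let $\varphi$ be supported in a cap of radius
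$\rho$. Take $N\ge\rho^{-d}/C$ rotated copies of $\varphi$ with disjoint
supports. Adding all of them to $e$ gives a function in $\cN(\eps_0)$ and, by
Lemma~\ref{local}, changes $\Psi$ by $N(\Psi(e+\varphi)-\Psi(e))$. So
\eqref{bounded} gives $|\Psi(e+\varphi)-\Psi(e)|\le C\rho^d$.

Next, let $w,w+\psi\in\cN(C\eps_1)$, where $\psi$ is supported in a cap of radius
$\rho$. We claim that
\begin{equation}\label{step}
|\Psi(w+\psi)-\Psi(w)|\le C\rho^d .
\end{equation}
By \eqref{bounded}, we may assume that $\rho$ is small. By Lemma~\ref{local}, we
may replace $w$ by the function $w'$ from \eqref{tangent}. A linear map close to
the identity takes $Q$ to $e$. The first step then compares both $\Psi(w')$ and
$\Psi(w'+\psi)$ with $\Psi(Q)$, and \eqref{step} follows.

Finally, put $\varphi=u-v$. If $\supp\varphi=\sn$, use \eqref{bounded}.
Otherwise, let $U\ne\sn$ be an open set containing $\supp\varphi$, and take a
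Whitney partition of unity $\chi_i$ of $U$ (see \cite[Chapter VI]{Stein}). The
$\chi_i$ are supported in caps in $U$ with bounded overlap, whose radii $\rho_i$
are comparable to their distances from $\sn\setminus U$, and
$|D^k\chi_i|\le C\rho_i^{-k}$ for $k\le2$. Since $\varphi$ and $\nabla\varphi$
vanish off $U$, all partial sums of the finite sum $\sum\chi_i\varphi$ have norm
at most $C\|\varphi\|$. Adding the terms one at a time and using \eqref{step}, we
get $|\Psi(u)-\Psi(v)|\le C\sum\rho_i^d\le C\sigma(U)$. Now take the infimum over
$U$.
\end{proof}

\begin{proposition}\label{measure}
For $v\in\cN(\eps_3)$, there are signed measures $m_v$ on $\sn$ with total mass
$\Psi(v)$ and uniformly bounded densities that have the following properties. If
$v=v'$ on an open set, then $m_v=m_{v'}$ on this set. If $\det A>0$ and
$v,v\circ A\in\cN(\eps_3)$, then $m_{v\circ A}(U)=(\det A)^{-\beta}m_v(AU)$.
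\end{proposition}

\begin{proof}
For a list $L=(\ell_1,\dots,\ell_k)$ of non-zero linear forms, let
$\Gamma_L=\bigcap_i\{\ell_i\ge0\}$. Write $\ell_\pm=\max\{\pm\ell,0\}$. For
$v\in\cN(\eps_2)$, we shall define
\begin{equation}\label{defm}
m(v,L)=\lim_{\min s_i\to\infty}\Psi\Big(v+\tfrac12\sum_i s_i(\ell_i)_-^2\Big).
\end{equation}
Rescaling the forms does not affect this limit, so we assume that they have norm
one. Constants that depend on $k$ are written $C_k$.

\emph{Step 1. The limit exists.}
Let $Q'$ be a positive semidefinite quadratic form and $A=(I+D^2Q')^{-1/2}$. If
$w\in X$ satisfies $0\le D^2w\le\eps_2(I+D^2Q')$, then
\begin{equation}\label{scale}
\tilde v:=(v+Q'+w)\circ A\in\cN(2\eps_2),\qquad
\Psi(v+Q'+w)=(\det A)^\beta\,\Psi(\tilde v).
\end{equation}
Fix a positive semidefinite form $Q$, and for $s,t\in[0,\infty)^k$ put
$$G(s,t)=\Psi\Big(v+Q+\tfrac12\sum_i\big(s_i(\ell_i)_-^2+t_i(\ell_i)_+^2\big)\Big),
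\qquad F(s)=G(s,0).$$
By \eqref{scale}, $G(s,s)$ is finite. Displaying only the $i$th pair of
variables, \eqref{val} gives $G(a,b)+G(b,a)=G(a,a)+G(b,b)$. By induction on the
number of $i$ with $s_i\ne t_i$, the function $G$ is finite. Again by
\eqref{val}, increments of $G$ in $s_i$ do not depend on $t_i$.

Let $\eta=\eps_2/k$ and $\tau_j=(1+\eta)^j-1$. Telescoping in each variable gives
$$F(s)=\sum_{J\subset\{1,\dots,k\}}\ \sum_{j\in\mathbb N_0^J}\Delta_{J,j}(s).$$
Here $\Delta_{J,j}(s)$ is the mixed difference of $F$ in the variables $i\in J$
over the intervals $[\tau_{j_i},\tau_{j_i+1}]\cap[0,s_i]$, the other variables
being $0$. It is zero if one of the intervals is empty. This difference is
unchanged if $F$ is replaced by $G(\cdot,t)$, where $t_i=\tau_{j_i}$ for $i\in J$
and $t_i=0$ otherwise. It is then a signed sum of $2^{|J|}$ values
$\Psi(v+Q'+w)$ with
$$Q'=Q+\tfrac12\sum_it_i\ell_i^2,\qquad
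w=\tfrac12\sum_i\theta_i(\ell_i)_-^2,\qquad 0\le\theta_i\le\eta(1+t_i).$$
So \eqref{scale} applies, with a map $A=A_{J,j}$ that satisfies
\begin{equation}\label{detA}
\det A_{J,j}\le(1+\|Q\|)^{-1/4}(1+\eta)^{-\max_ij_i/4}.
\end{equation}
Every positive power of the right side is summable over $J$ and $j$. By
\eqref{bounded} and dominated convergence, the limit \eqref{defm} exists, and
\begin{equation}\label{thin}
|F(s)|\le C_k(1+\|Q\|)^{-\beta/4}\qquad\text{for all }s.
\end{equation}

\emph{Step 2. Properties of $m$.}
Clearly $m(v,\emptyset)=\Psi(v)$. For $v,v',v\circ A\in\cN(\eps_2)$ and
$\det A>0$, we have
\begin{itemize}
\item[(a)] $m(v\circ A,L\circ A)=(\det A)^{-\beta}m(v,L)$;
\item[(b)] $m(v,(L,\ell))+m(v,(L,-\ell))=m(v,L)$;
\item[(c)] $m(v,L)=m(v',L)$ if $v=v'$ near $\Gamma_L\cap\sn$;
\item[(d)] $|m(v,L)-m(v',L)|\le C_k\,\sigma(\supp(v-v'))$.
\end{itemize}
Property (a) is immediate. For (b), apply \eqref{val} to $t\ell_-^2/2$ and
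$t\ell_+^2/2$, and use \eqref{thin} with $Q=t\ell^2/2$ and $t\to\infty$.

In (c), the function $v'-v$ is a signed sum of non-negative functions, each
supported in one of the sets $\{\ell_i<0\}$. Moving from $v$ to $v'$ in small
steps, we may assume that $\varphi=v'-v$ is non-negative and supported in
$\{\ell_1<0\}$. By \eqref{val}, the increment caused by $\varphi$ in the
expression under the limit in \eqref{defm} is unchanged when we add
$s_1(\ell_1)_+^2/2$. It is then a difference of two terms that tend to $0$, by
\eqref{thin} with $Q=s_1\ell_1^2/2$.

For (d), compare the expansions in Step 1 for $v$ and $v'$ term by term, using
\eqref{scale} and Lemma~\ref{support}. Since $AB\subset B$, every cone $U$
satisfies
$$\sigma(A^{-1}U)=n(\det A)^{-1}|U\cap AB|\le(\det A)^{-1}\sigma(U).$$
So each term contributes at most $C(\det A)^{\beta-1}\sigma(\supp(v-v'))$. As
$\beta>1$, these bounds are summable by \eqref{detA}.

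If $\Gamma_L=\{0\}$, then $m(v,L)$ does not depend on $v$ by (c). So it is $0$,
by (a) with $A$ a dilation. Together with (b), this gives
\begin{itemize}
\item[(e)] $m(v,(L,\ell))=m(v,L)$ if $\ell>0$ on $\Gamma_L\setminus\{0\}$.
\end{itemize}

\emph{Step 3. If $v\in\cN(\eps_3)$ and $\Gamma_L$ lies in a cap of radius $\rho$,
then}
\begin{equation}\label{small}
|m(v,L)|\le C_k\,\rho^d.
\end{equation}
By \eqref{thin}, only small $\rho$ matter. Let $Q\in\cN(3\eps_3)$ be a quadratic
form with the same gradient as $v$ at the center of the cap. By \eqref{tangent},
(c) and (d),
\begin{equation}\label{compare}
|m(v,L)-m(Q,L)|\le C_k\,\rho^d .
\end{equation}
In view of (a), it remains to treat $v=e$. Let $\omega(\rho)$ be the supremum of
$|m(e,L)|$ over lists of length $k$ with
$\Gamma_L\subset\{(y,x_n):|y|\le\rho x_n\}$. Fix $a>1$ so close to $1$ that the
map $A(y,x_n)=(ay,x_n)$ satisfies $e\circ A\in\cN(\eps_3)$. Then \eqref{compare}
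with $Q=e\circ A$, and (a), give
$$\frac{\omega(\rho)}{\rho^d}\le
a^{-d(\beta-1)}\,\frac{\omega(a\rho)}{(a\rho)^d}+C_k .$$
Since $\omega$ is bounded and $\beta>1$, iteration shows that
$\omega(\rho)/\rho^d$ is bounded.

\emph{Step 4. For $v\in\cN(\eps_3)$, we have $|m(v,L)|\le C\sigma(\Gamma_L)$ with
$C$ independent of $k$.}
Using (b), cut by the coordinate hyperplanes. Then cut the positive orthant by
the hyperplanes $x_i=(j/N)(x_1+\dots+x_n)$, where $1\le i\le d$ and $0<j<N$, and
treat the other orthants alike. The resulting cells have spherical diameter
$O(1/N)$. By (e), each can be described by at most $n+2d$ forms.

A cell that meets $\Gamma_L$ only at the origin contributes $0$. For a cell whose
non-zero points are interior to $\Gamma_L$, the forms of $L$ can be deleted by
(e). It then contributes at most $CN^{-d}$ by \eqref{small}, and there are at
most $C\sigma(\Gamma_L)N^d+O(N^{d-1})$ such cells. The remaining cells meet one
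of the great spheres $\{\ell_i=0\}$. Their number is $O(N^{d-1})$, and each
contributes at most $C_kN^{-d}$. Let $N\to\infty$.

Now take finitely many lists $L_j$ and cut by all their forms. By (b) and Step~4,
$$\Big|\sum_ja_j\,m(v,L_j)\Big|\le
C\int_{\sn}\Big|\sum_ja_j\mathbf 1_{\Gamma_{L_j}}\Big|\,d\sigma
\qquad(a_j\in\R).$$
So $m(v,\cdot)$ defines a bounded linear functional on a dense subspace of
$L^1(\sigma)$. It is given by a measure $m_v$ with density bounded by $C$. The
stated properties follow from (a) and (c).
\end{proof}

The measure $m_e$ is rotation invariant, so $m_e=c\,\sigma=c\,\Omega(B,\cdot)$
for some $c\in\R$.

\begin{proposition}\label{smoothcase}
For every $K$ of class $C^2_+$, we have $\Psi(K)=c\,\Omega(K)$.
\end{proposition}

\begin{proof}
Put $Z=\Psi-c\,\Omega$ and $z_v=m_v-c\,\Omega(v,\cdot)$. The measures $z_v$ have
total mass $Z(v)$ and share the other properties in Proposition~\ref{measure}. In
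addition, $z_Q=0$ for quadratic forms $Q\in\cN(\eps_3)$. By \eqref{sph}, $Z$ is
lower semicontinuous with respect to the norm. By Lemma~\ref{spread}, it suffices
to show that $Z(v)=0$ for $v\in Y\cap\cN(\eps_3/4)$.

Fix $\delta>0$. Choose finitely many disjoint caps of radius at most $\rho$ that
cover $\sn$ up to measure $\delta$. Let $Q_i$ be the quadratic form with the same
Hessian as $v$ at the center of the $i$th cap, and let $\chi_i$ be as in
\eqref{cut}. Then $v_\rho=v+\sum\chi_i(Q_i-v)$ converges to $v$ in norm as
$\rho\to0$. It is locally a quadratic form outside a set of measure $C\delta$.
Hence $Z(v)\le\liminf Z(v_\rho)\le C\delta$, and so $Z(v)\le0$.

If $Z(v)<0$, then the density of $z_v$ has a Lebesgue point $x_0$ with a negative
value. Replace $v$ by $v\circ D^2v(x_0)^{-1/2}$, which lies in $\cN(\eps_3)$. We
may thus assume that $D^2v(x_0)=I$, and we denote the value by $-a$. Take $\chi$
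as in \eqref{cut} for the cap of radius $\rho$ about $x_0$. Let $w_\rho$ be the
sum of $e$ and $N\ge\rho^{-d}/C$ rotated copies of $\chi(v-e)$ that lie in
disjoint caps. Then $w_\rho\to e$ in norm. Each cap has $z_{w_\rho}$-measure at
most $(-a/C+C\delta)\rho^d$ for small $\rho$, and $z_{w_\rho}$ vanishes outside
the caps. For small $\delta$ we get $\limsup Z(w_\rho)<0=Z(e)$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{finite} for general bodies}\label{general}

Approximate a polytope $P$ by bodies $K_j$ of class $C^2_+$. By
Theorem~\ref{known}, $\Omega(K_j)\to\infty$. Since $\Psi(P)>-\infty$, it follows
that $c\ge0$. If $c=0$, then $\Psi\le0$ by lower semicontinuity, and
Theorem~\ref{HP} applies to $-\Psi$. Homogeneity on polytopes forces
$c_0=c_1=c_2=0$, and the values on balls force $\phi=0$. Thus $\Psi=0$. From now
on, we may assume that $c=1$.

For $u=u_K$, the function $u^j+e/j$, with $u^j$ as in \eqref{moll}, lies in
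$Y_+$. Almost everywhere, its Hessian dominates the corresponding average of the
Hessians of the functions $u\circ\vartheta$. The function
$(t,H)\mapsto t^{-n/2}(\det H)^{-\alpha}$ is convex and decreasing. So
\eqref{sph} and Jensen's inequality give $\Omega(u^j+e/j)\le\Omega(u)$, and
therefore
\begin{equation}\label{upper}
\Psi\le\Omega\qquad\text{on }\Ko .
\end{equation}
Thus $\Phi=\Omega-\Psi$ is a finite, non-negative valuation on $\cD$. We have to
show that it vanishes.

\begin{lemma}\label{cover}
Let $K,K_1,\dots,K_N\in\cD$, and let $U_1,\dots,U_N$ be an open cover of $\sn$
such that $g_{K_i}=g_K$ on $U_i$. Then $\Phi(K)\le\sum_i\Phi(K_i)$.
\end{lemma}

\begin{proof}
Let $M\in\cD$, and choose $a$ with $-M\subset aM$. For an ellipsoid $E$, we also
have $-(M\cap E)\subset a(M\cap E)$. By John's theorem, $M\cap E$ has a linear
image of volume one in a compact subset of $\Ko$ that depends only on $a$. Hence
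$\Psi(M\cap E)\ge-C|E|^\beta$. With \eqref{inter}, this gives
\begin{equation}\label{needle}
\Phi(M\cap E)\le\Omega(M,\bd M\cap E)+C|E|^\beta ,
\end{equation}
where $C$ does not depend on $E$.

Let $RB$ contain all the given bodies. For a linear form $\ell$ of norm one,
compress $RB$ orthogonally to an ellipsoid $E$ in the slab $\{|\ell|\le\tau\}$,
and put $E^\pm=E\cup(RB\cap\{\pm\ell\ge0\})\in\cD$. For $M\in\cD$ with
$M\subset RB$,
$$\Phi(M\cap E^+)+\Phi(M\cap E^-)=\Phi(M)+\Phi(M\cap E).$$
The last term is non-negative and, by \eqref{needle}, tends to $0$ as $\tau\to0$.

Choose $\ell_1,\dots,\ell_k$ such that, for each $s\in\{+,-\}^k$, the spherical
set $\bigcap_j\{s_j\ell_j\ge0\}$ lies in some $U_{i(s)}$. Put
$E_s=\bigcap_jE_j^{s_j}$, and let $\delta>0$. Choosing $\tau_1,\dots,\tau_k$
small, one after the other, we obtain
$$\Phi(M)\le\sum_s\Phi(M\cap E_s)\le\Phi(M)+\delta
\qquad\text{for }M=K,K_1,\dots,K_N.$$
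If all $\tau_j$ are small enough, then $E_s$ lies in the union of the cone
$U_{i(s)}$ and a ball that is contained in all the given bodies. Hence
$K\cap E_s=K_{i(s)}\cap E_s$. Since $\Phi\ge0$, we get
$\Phi(K)\le\sum_i(\Phi(K_i)+\delta)$.
\end{proof}

Next, we describe how a small piece of a body $K\in\Ko$ is inserted into an
ellipsoid. Let $g_K$ be twice differentiable at $x\in\bd K$. After a linear map
of positive determinant, $x=(0,1)$ and the function in \eqref{chart} satisfies
$$f(y)=1+\tfrac12Hy\cdot y+o(|y|^2).$$
Let $G$ be a symmetric matrix with $G-H$ positive definite. After a further
linear map in $y$, we have $G-H=2I$. Let $E_r$ be the ellipsoid whose gauge
function in the chart is $h_r(y)=(1-2r^2+Gy\cdot y)^{1/2}$. As $r\to0$, uniformly
for $|y|\le2r$,
\begin{equation}\label{osc}
h_r(y)-f(y)=|y|^2-r^2+o(r^2),\qquad
\frac{d\Omega(E_r,\cdot)}{dy}=(\det G)^{-\alpha}+o(1).
\end{equation}
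Suppose that $f_r$ is convex on $\{|y|\le2r\}$ and that $f_r<h_r$ for $|y|=br$,
where $b\le2$. Replace $h_r$ by $\max\{f_r,h_r\}$ on $\{|y|\le br\}$. The
resulting gauge function is locally convex, so it defines a body
$M_r\subset E_r$. We claim that
\begin{equation}\label{cap}
\Psi(M_r)\ge\Omega(E_r)-o(r^d).
\end{equation}
Indeed, map $E_r$ to $B$, and let $M$ be the image of $M_r$. It differs from $B$
only over a cap of radius $\rho=O(r)$, and it contains $(\cos\rho)B$. Let $M'$ be
the intersection of $N\ge r^{-d}/C$ rotated copies of $M$ with disjoint caps. The
valuation property gives $\Psi(M')-\Psi(B)=N(\Psi(M)-\Psi(B))$. Since $M'\to B$,
lower semicontinuity yields \eqref{cap}.

Now let $K\in\cD$ and $\eps>0$. Almost every $x\in\bd K$ is a point of twice
differentiability with $H$ positive definite and a Lebesgue point of the density
of $\Omega(K,\cdot)$. At such a point, take $G=(1+\eta)H$, $f_r=f$ and $b=2$. Then
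$M_r\in\cD$, and $M_r$ agrees with $K$ over $U_r=\{|y|<r/2\}$. By \eqref{inter},
\eqref{osc} and \eqref{cap},
\begin{align*}
\Phi(M_r)&\le\Omega(M_r)-\Omega(E_r)+o(r^d)\\
&\le\Big(4^d\big(1-(1+\eta)^{-d\alpha}\big)+o(1)\Big)\,\Omega(K,U_r).
\end{align*}
So $\Phi(M_r)\le\eps\,\Omega(K,U_r)$ for small $\eta$ and $r$. This inequality is
preserved when we undo the linear maps.

The sets $U_r$ shrink regularly to $x$. We use Vitali's covering theorem in the
form that allows the regularity constant to depend on the point
\cite[Chapter~IV]{Saks}. It gives disjoint open sets $U_1,\dots,U_N$ and bodies
$K_i\in\cD$ that agree with $K$ over $U_i$, such that
$\sum\Phi(K_i)\le\eps\,\Omega(K)$ and the compact set $F=\sn\setminus\bigcup U_i$
satisfies $\Omega(K,F\cup-F)<\eps$.

Let $K\subset RB$, and let $\{x_j\}$ be a maximal $\rho$-separated subset of $F$.
Let $E_j$ be the ellipsoid with semi-axis $2R$ in the direction $x_j$ and
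semi-axes $2R\rho$ orthogonal to it. Then $K\cap E_j$ agrees with $K$ over the
open cap of radius $\rho$ about $x_j$, and these caps cover $F$. The set
$\bd K\cap E_j$ lies over the caps of radius $C\rho$ about $\pm x_j$, which have
bounded overlap. There are $O(\rho^{-d})$ points $x_j$, and $|E_j|=O(\rho^d)$.
Since $\beta>1$, it follows from \eqref{needle} that
$$\limsup_{\rho\to0}\sum_j\Phi(K\cap E_j)\le C\,\Omega(K,F\cup-F)\le C\eps,$$
with $C$ independent of $\eps$. Lemma~\ref{cover} now gives
$\Phi(K)\le\eps(\Omega(K)+C)$. Thus $\Phi(K)=0$, and Theorem~\ref{finite} is
proved.

\section{Proof of Theorem \ref{main}}\label{below}

The functionals $c\,\Omega$ have the stated properties by Theorem~\ref{known}.
For the converse, Theorem~\ref{finite} allows us to assume that $\Psi=\Omega$ on
$\cD$. Fix $K\in\Ko$ with $\Psi(K)<\infty$. It suffices to show that
$\Omega(K)\le\Psi(K)$.

Since $\alpha(d-2)<1$, there are $\xi,\gamma\in(0,1)$ with
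\begin{equation}\label{gamma}
\alpha\big((1+\xi)d-2\big)\le\gamma .
\end{equation}
Let $t$ be an affine function with gradient $a$. For $R\ge1$ and
$\lambda=\xi/(32R^2)$, the $C^1$ function $w=t_+^{1+\xi}(1+\lambda|x|^2)$ is
convex on $\{|x|\le R\}$. More precisely, where $t>0$,
\begin{equation}\label{barrier}
D^2w\ge\tfrac\xi2\,t^{\xi-1}a\otimes a+\lambda\,t^{1+\xi}I .
\end{equation}
Indeed, the mixed term of $D^2w(h,h)$ has absolute value at most
$$8\lambda R\,t^\xi|a\cdot h||h|\le
\lambda t^{1+\xi}|h|^2+16\lambda R^2t^{\xi-1}(a\cdot h)^2 .$$

\begin{lemma}\label{lens}
Let $R^{-1}B\subset M\subset RB$, and let $\ell$ be a non-zero linear form. There
is $M^\ell\in\Ko$ that agrees with $M$ on $\{\ell\ge0\}$ and satisfies
$$C^{-1}B\subset M^\ell\subset M,\qquad \Omega(M^\ell,\{\ell<0\})\le C,$$
where $C$ depends on $R$ but not on $M$ or $\ell$.
\end{lemma}

\begin{proof}
Let $\ell$ have norm one, take $t=-\ell$ in \eqref{barrier}, and put
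$$M^\ell=\{x\in RB:g_M(x)+w(x)\le1\}.$$
Only the last estimate needs proof. Since $g_M$ is homogeneous, it is twice
differentiable at almost every $x\in\bd M^\ell$. Let $T$ be the tangent space at
such a point with $t>0$. The gradient of $g_M+w$ is bounded, so \eqref{barrier}
gives
$$\kappa_0(M^\ell,x)\ge C^{-1}\det(D^2w|_T)\ge
C^{-1}t^{(1+\xi)d-2}\big(\ell(x)^2+\|\ell|_T\|^2\big).$$
The last factor is bounded below, because $|x|\le R$ and $x$ has distance at
least $C^{-1}$ from $T$. By \eqref{gamma}, we get
$\kappa_0^{-\alpha}\le C|\ell(x)|^{-\gamma}$, and $|\ell|^{-\gamma}$ is integrable
on $\sn$.
\end{proof}

Let $\Gamma=\bigcap_{i=1}^k\{\ell_i\ge0\}$ be an $n$-dimensional polyhedral cone
with complement $\Gamma^c$. Call $M\in\Ko$ \emph{admissible} for $\Gamma$ if
$M\cap\Gamma=K\cap\Gamma$ and $\Omega(M,\Gamma^c)<\infty$. Such a body is
obtained by applying Lemma~\ref{lens} for $\ell_1,\dots,\ell_k$ in turn. Put
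$$\Psi(K,\Gamma)=\Psi(M)-\Omega(M,\Gamma^c).$$

\begin{lemma}\label{cones}
The number $\Psi(K,\Gamma)$ does not depend on the admissible body $M$. It is
finite and non-negative, it is additive under finite dissections of $\Gamma$, and
$\Psi(K,\R^n)=\Psi(K)$.
\end{lemma}

\begin{proof}
Let $M$ and $M'$ be admissible. First, suppose that they agree on a half-space
$\{\ell\ge0\}\supset\Gamma$. Comparing both with $M\cap M'$, we may assume that
$M'\subset M$. The bodies $M^{-\ell}$ and $M^{-\ell}\cap M'$ lie in $\cD$, and
$M^{-\ell}\cup M'=M$. Hence
$$\Psi(M)+\Omega(M^{-\ell}\cap M')=\Psi(M')+\Omega(M^{-\ell}).$$
The two bodies in $\cD$ agree on $\{\ell\ge0\}$, and on $\{\ell\le0\}$ they agree
with $M'$ and $M$, respectively. So $M$ and $M'$ give the same value.

In general, the gauge functions $g$ and $g'$ of $M$ and $M'$ are Lipschitz and
agree on $\Gamma$. The distance from $\Gamma$ is at most a multiple of
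$\sum(\ell_i)_-$. So for large $a$, the functions
$g_j=g+a\sum_{i\le j}(\ell_i)_-$ satisfy $g_k\ge g'$. Consider the chain
$$g=g_0,\ g_1,\ \dots,\ g_k=\max\{g_k,g'\},\ \max\{g_{k-1},g'\},\ \dots,\
\max\{g,g'\}.$$
By \eqref{chart} and \eqref{inter}, it consists of gauge functions of admissible
bodies. Neighbors agree on one of the half-spaces $\{\ell_j\ge0\}$. Thus $M$ and
$M\cap M'$ give the same value, and by symmetry so does $M'$.

Next, let the hyperplane $\{\ell=0\}$ cut $\Gamma$ into $\Gamma^+$ and
$\Gamma^-$. The bodies $M^{\pm\ell}$ are admissible for $\Gamma^\pm$. Their union
is $M$, and their intersection lies in $\cD$. Hence
$$\Psi(M^\ell)+\Psi(M^{-\ell})
=\Psi(M)+\Omega(M^\ell,\{\ell<0\})+\Omega(M^{-\ell},\{\ell>0\}),$$
which says that $\Psi(K,\Gamma^+)+\Psi(K,\Gamma^-)=\Psi(K,\Gamma)$. Additivity
for an arbitrary dissection follows by cutting with all facet hyperplanes. Since
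$\Psi(K,\R^n)=\Psi(K)<\infty$, all values are finite.

Finally, let $\Gamma$ be a narrow simplicial cone spanned by
$v_1,\dots,v_n\in\bd K$, so that $K\cap\Gamma$ lies in the convex hull of
$0,2v_1,\dots,2v_n$. Take $A$ with $\det A>0$ that maps the $v_i$ to the standard
basis vectors $e_i$. If $-K\subset aK$, then the body $AK\cap[-2,2]^n$ contains
all $\pm e_i/a$, and it agrees with $AK$ on $A\Gamma$. Applying Lemma~\ref{lens}
to it $n$ times gives a body $M$ in a fixed compact subset of $\Ko$ with
$\Omega(M,(A\Gamma)^c)\le C$. Since $A^{-1}M$ is admissible for $\Gamma$,
$$\Psi(K,\Gamma)\ge-C(\det A)^{-\beta}\ge-C|K\cap\Gamma|^\beta,$$
where $C$ does not depend on $\Gamma$. Dissect an arbitrary polyhedral cone into
narrower and narrower simplicial cones. Since $\beta>1$, we get
$\Psi(K,\Gamma)\ge0$.
\end{proof}

Let $g_K$ be twice differentiable at $x\in\bd K$, and let
$0<\theta<\kappa_0(K,x)^{-\alpha}\le\infty$. We claim that there are polyhedral
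cones $\Gamma_r$, shrinking regularly to $x$, with
\begin{equation}\label{density}
\Psi(K,\Gamma_r)\ge\theta\,\mu_K(\Gamma_r).
\end{equation}
The claim is invariant under maps $A$ of positive determinant, if $\theta$ is
replaced by $(\det A)^{2\alpha}\theta$. So we may use the setting of \eqref{osc},
with $G$ chosen such that $(\det G)^{-\alpha}>\theta$.

Let $B^d$ be the unit ball of $\R^d$. For $0<\delta<1/4$, choose a polytope $P$
with $(1-2\delta)B^d\subset P\subset(1-\delta)B^d$, and let $\Gamma_r$ be the cone
over $rP\times\{1\}$. Put
$$t=g_P-1,\qquad W=t_+^{1+\xi}(1+\lambda|y|^2),\qquad f_r(y)=f(y)+r^2W(y/r),$$
where $\lambda$ corresponds to $R=2$. The function $W$ is a maximum of finitely
many functions as in \eqref{barrier}, with $1\le|a|\le2$. So it is convex on
$2B^d$, and $(\det D^2W)^{-\alpha}\le Ct^{-\gamma}$ almost everywhere on
$2B^d\setminus P$. On $(1+\delta)B^d$ we have $t\le6\delta$. Therefore
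$$W\le C\delta^{1+\xi}\ \text{ on }(1+\delta)B^d,\qquad
\int_{(1+\delta)B^d\setminus P}(\det D^2W)^{-\alpha}\,dy\le C\delta^{1-\gamma},$$
with $C$ independent of $\delta$ and $P$.

Let $\delta$ be small, and then $r$. By \eqref{osc}, we have $f_r<h_r$ for
$|y|=(1+\delta)r$, and $f_r=f>h_r$ on $rP$. Consider the body $M_r$ in
\eqref{cap} with $b=1+\delta$. Since $f_r\ge1$ and $D^2f_r(y)\ge D^2W(y/r)$, it
follows from \eqref{chart} and \eqref{inter} that
$$\Omega(M_r,\Gamma_r^c)\le\Omega(E_r,\Gamma_r^c)+C\delta^{1-\gamma}r^d .$$
So $M_r$ is admissible for $\Gamma_r$, and \eqref{cap} gives
\begin{align*}
\Psi(K,\Gamma_r)&\ge\Omega(E_r,\Gamma_r)-C\delta^{1-\gamma}r^d-o(r^d)\\
&\ge\big((\det G)^{-\alpha}-C\delta^{1-\gamma}-o(1)\big)\,\mu_K(\Gamma_r).
\end{align*}
This proves \eqref{density}.

Now take disjoint compact sets $F_1,\dots,F_N\subset\bd K$ and numbers
$\theta_j>0$ with $\theta_j<\kappa_0^{-\alpha}$ on $F_j$. By Vitali's theorem,
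almost all of each $F_j$ can be covered by cones that satisfy \eqref{density}
with $\theta_j$, in such a way that all these cones have disjoint interiors. By
Lemma~\ref{cones}, $\Psi(K)\ge\sum_j\theta_j\,\mu_K(F_j)$. The supremum of these
sums is $\Omega(K)$. Theorem~\ref{main} follows.

\section{Proof of Theorem \ref{counter}}\label{above}

In this section, $\alpha(d-2)\ge1$, and so $n\ge4$.

\begin{lemma}\label{flat}
If $\bd M$ contains an $(n-2)$-dimensional convex set, then $\Omega(M)=\infty$.
\end{lemma}

\begin{proof}
Write $y=(z,t)\in\R^{d-1}\times\R$. After a linear map, the function
$f=g_M(\cdot,1)$ satisfies $f(z,0)=1$ for $|z|\le2$. Since $f$ is Lipschitz,
$|f(z,t)-1|\le C|t|$ for these $z$. Let $S_\delta=\{|z|\le1,\ |t|\le\delta\}$. By
convexity, the subgradients of $f$ at points of $S_\delta$ have $z$-component at
most $C\delta$ in length, and their $t$-component is bounded. They fill a set of
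volume at most $C\delta^{d-1}$. Hence
$\int_{S_\delta}\det D^2f\le C\delta^{d-1}$. By Jensen's inequality,
$$\int_{S_\delta}(\det D^2f)^{-\alpha}\,dy\ge
C^{-1}\delta^{1-\alpha(d-2)}\ge C^{-1}\qquad\text{for }0<\delta\le1 .$$
Since $|S_\delta|\to0$, the density in \eqref{chart} is not integrable.
\end{proof}

For $n\ge4$, cyclic polytopes are simplicial, and any two of their vertices span
an edge \cite{Gruenbaum}. These properties persist under small perturbations of
the vertices. So there is a polytope $P\in\Ko$ with $N=6n^2+4$ vertices
$v_1,\dots,v_N$ such that every segment $[v_i,v_j]$ is an edge, and the $nN$
coordinates of the vertices are algebraically independent over $\mathbb Q$. Put
$\cO=\{AP:A\in\gln\}$.

\begin{lemma}\label{generic}
Each of the following conditions on $A\in\gln$ implies that $A=I$.
\begin{itemize}
\item[\rm(i)] The polytopes $P$ and $AP$ have $n+1$ common vertices.
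\item[\rm(ii)] For some $i$ and at least $N/2$ indices $j\ne i$, the line through
$v_i$ and $v_j$ contains a vertex of $AP$ different from $v_i$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $Av_k=v_{\pi(k)}$ for $k\in S$, where $|S|=n+1$. For an $n$-element set
$T$ of indices, let $D_T$ be the determinant of the corresponding vertices. Then
$$D_{\pi(S\setminus k)}D_{S\setminus l}=\pm D_{\pi(S\setminus l)}D_{S\setminus k}
\qquad(k,l\in S).$$
By algebraic independence, these are identities of polynomials. The $D_T$ are
irreducible and pairwise non-proportional. Hence $\pi(S\setminus l)=S\setminus l$
for every $l$. So $\pi$ is the identity, and $A=I$.

(ii) Let $Av_{k(j)}$ be the vertex on the $j$th line. The lines meet only in
$v_i$, so the map $j\mapsto k(j)$ is injective. Discard the index with $k(j)=i$,
if there is one. At least $3n^2+1$ indices remain, and each set $\{j,k(j)\}$
meets at most two of the others. So we can select $n^2+1$ disjoint ones. For each
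of them,
\begin{equation}\label{wedge}
(Av_{k(j)}-v_i)\wedge(v_j-v_i)=0 .
\end{equation}
Suppose that $A\ne I$. Then the polynomial map $x\mapsto(Ax-v_i)\wedge(x-v_i)$ is
not zero. Indeed, its quadratic part vanishes only if $A=aI$, and then its linear
part is $(1-a)\,x\wedge v_i$.

Let $\mathbb F$ be the field generated by the entries of $A$ and $v_i$. Whether
or not $k(j)=j$, equation \eqref{wedge} is a non-trivial algebraic relation over
$\mathbb F$ among the coordinates of the vertices indexed by $\{j,k(j)\}$. So the
coordinates of all vertices have transcendence degree at most
$$(n^2+n)+n(N-1)-(n^2+1)<nN$$
over $\mathbb Q$, a contradiction.
\end{proof}

Let $K,L,K\cup L\in\Ko$, where neither of $K$ and $L$ contains the other. We call
$\{K,L\}$ and $\{K\cup L,K\cap L\}$ the two \emph{pairs}.

\begin{lemma}\label{rigid}
Neither pair consists of two members of $\cO$.
\end{lemma}

\begin{proof}
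Suppose that $K\cup L=P$ and $K\cap L=AP$. We may assume that $L$ contains at
least half of the vertices of $P$. Since $L\ne P$, some vertex $v_i$ lies in
$K\setminus L$. For $v_j\in L$, the edge $[v_i,v_j]$ is connected and therefore
meets $K\cap L$. The intersection is a face of $AP$, so it contains a vertex of
$AP$, which is different from $v_i$. By Lemma~\ref{generic}\,(ii), $A=I$. Hence
$K=L$, a contradiction.

Now suppose that $K=P$ and $L=AP$, so that $A\ne I$. We begin with an
observation.
\begin{quote}
If $v_a\notin L$ and $v_b\in L$, then the line through $v_a$ and $v_b$ contains a
vertex of $L$.
\end{quote}
Indeed, the polytope $K\cup L$ coincides with $K$ near $v_a$. So $[v_a,v_b]$ lies
in an edge $[v_a,v]$ of $K\cup L$. Either $v=v_b$ or $v\notin K$. In both cases
$v\in L$, and hence $v$ is a vertex of $L$.

As $K\cup L$ is convex, the support function of $K\cap L$ is the minimum of those
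of $K$ and $L$. Maximizing generic linear forms, we see that every vertex of
$K\cap L$ is a vertex of $K$ or of $L$. By Lemma~\ref{generic}\,(i), not all of
them are vertices of both. Interchanging $K$ and $L$ and applying $A^{-1}$ if
necessary, we find a vertex $v_b$ of $P$ that lies in $L$ but is not a vertex of
$L$. There is also a vertex $v_a\notin L$.

If at least half of the vertices of $P$ lie in $L$, the observation gives
condition (ii) of Lemma~\ref{generic} with $i=a$. Otherwise, it gives this
condition with $i=b$. In either case $A=I$, a contradiction.
\end{proof}

Next, suppose that one of the pairs consists of a polytope $P'$ and a body $M$.
We show that $\Omega(M)=\infty$. We have $\bd K\cap\bd L=\bd P'\cap\bd M$. At
each point of this set, a supporting hyperplane of $K\cup L$ supports both $P'$
and $M$. So $\bd K\cap\bd L$ is covered by finitely many convex sets
$F\cap M\subset\bd M$, where $F$ is a face of $P'$. If they all had dimension at
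most $n-3$, then the zero set of $g_K-g_L$ would lie in finitely many linear
subspaces of codimension two. Their complement is connected and dense, so
$g_K-g_L$ would not change sign. This is impossible, as neither of $K$ and $L$
contains the other. Thus Lemma~\ref{flat} gives $\Omega(M)=\infty$.

Let $\Psi$ be as in Theorem~\ref{counter}. If a pair has a member in $\cO$, then
its other member $M$ is not in $\cO$ by Lemma~\ref{rigid}, and
$\Psi(M)=\Omega(M)=\infty$. So the sum of $\Psi$ over each pair equals the sum of
$\Omega$ over that pair. For nested $K$ and $L$ the valuation identity is
trivial. Therefore $\Psi$ is a valuation.

If $A_jP\to K\in\Ko$, then the maps $A_j$ are bounded, and every limit $A$
satisfies $AP=K$ and is invertible. So $\cO$ is closed in $\Ko$. For $t\ge0$, the
set $\{\Psi\le t\}=\{\Omega\le t\}\cup\cO$ is closed by Theorem~\ref{known}.
Hence $\Psi$ is lower semicontinuous. Invariance, homogeneity, and finiteness on
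bodies of class $C^2_+$ are clear. This proves Theorem~\ref{counter}.

\section{Open problems}

The finiteness hypothesis cannot be replaced by finiteness at a single body. For
$n\ge4$, Lemma~\ref{rigid} shows that the functional that is $0$ on $\cO$ and
$\infty$ elsewhere is a lower semicontinuous, $\gln$ invariant valuation, and it
is homogeneous of every degree. Under the hypothesis, Theorem~\ref{finite} leaves
only the bodies with $\Omega_p=\infty$ undecided.

\begin{problem}
For $(n-3)|q|\ge n(n-1)$, describe the possible values of the valuations in
Theorem~\ref{finite} on bodies with $\Omega_p=\infty$.
\end{problem}

Without homogeneity, Conjecture~1 of \cite{Ludwig} fails in every dimension for
a simpler reason. For $\phi(t)=\min\{t,1\}$, the lower semicontinuous valuations
$j\,(n|K|-\Omega_\phi(K))$ increase with $j$. Their limit is a lower
semicontinuous, $\sln$ invariant valuation that is $0$ on small balls and
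$\infty$ on large ones, whereas the functionals in the conjecture are finite on
all balls. Our proofs use homogeneity in an essential way and do not answer the
following question.

\begin{problem}
Let $\Psi:\Ko\to(-\infty,\infty]$ be a lower semicontinuous, $\sln$ invariant
valuation that is finite on bodies of class $C^2_+$. Are there $c_0\in\R$ and a
convex function $\zeta:(0,\infty)\to\R$ such that
$$\Psi(K)=c_0+\int_{\bd K}\zeta(\kappa_0)\,d\mu_K$$
for every $K$ of class $C^2_+$?
\end{problem}

\end{document}
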